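\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{{\rm\theenumi)}}

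\begin{document}

\begin{center}
{\Large\bf Non-elliptic pseudodifferential operators\\[3pt] on a singular foliation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Skandalis proved that elliptic operators along a singular foliation $\cF$ are regular multipliers of its $C^*$-algebra. We replace ellipticity by an estimate which loses one derivative, or by a lower bound which loses two and whose constant is optimal. We also prove the Fefferman--Phong inequality for symbols which are non-negative only on the cotangent space $\cF^*$. Finally, an operator with zero principal symbol has lower order on the Sobolev spaces, but need not have lower order in the calculus.
\end{abstract}

\section*{Introduction}

Let $\cF$ be a singular foliation on a compact manifold $M$. Androulidakis and Skandalis attached to it a $C^*$-algebra $C^*(M,\cF)$ \cite{AS1} and a filtered algebra $\bigcup_m\Psi^m$ of longitudinal pseudodifferential operators \cite{AS2}. Principal symbols are functions on a cotangent space $\cF^*$ whose fibres jump in dimension. The two main theorems of \cite{AS2} are:
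\begin{itemize}
\item operators of order $0$ are bounded, and those with zero symbol belong to $C^*(M,\cF)$;
\item elliptic operators of positive order are regular multipliers of $C^*(M,\cF)$. In particular, the Laplacian $\Delta$ of $\cF$ is self-adjoint on $L^2(M)$.
\end{itemize}

We remove ellipticity from the second theorem and gain a full derivative in the first. Put $N=1+\Delta$, $\|u\|_s=\|N^{s/2}u\|$ and $\delta(P)=[N,P]$. Call $P$ \emph{complete} in a representation if its minimal and maximal extensions agree. An operator which is complete in every representation closes to a regular multiplier, self-adjoint if $P$ is symmetric. We show:

\begin{itemize}
\item An operator $P\in\Psi^m$, $m\ge1$, is complete if $\|u\|_{m-1}\le\varepsilon\|Pu\|+C_\varepsilon\|u\|$ for every $\varepsilon>0$. This covers elliptic operators and \emph{all} operators of order $1$ (Theorem \ref{thm:complete}).

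\item A symmetric $P\in\Psi^m$, $m\ge2$, is complete if, for some $c>0$,
$$P+\frac{(m-2)^2}{32}\,N^{-1}\delta^2(P)N^{-1}\ \ge\ c\,N^{(m-2)/2}-C .$$
For $m=2$ this only asks that $P$ be bounded below, and then all powers of $P$ are complete too (Theorem \ref{thm:complete}).

\item For every non-zero foliation and every $m\ge3$, the constant $(m-2)^2/32$ is optimal. Moreover, completeness fails for some symmetric operator of order $2$ and for some semibounded operator of order $3$ (Theorem \ref{thm:optimal}).

\item A real symbol of order $m$ which is non-negative on $\cF^*$ has a quantization with real part at least $-CN^{(m-2)/2}$, in every representation (Theorem \ref{thm:FP}).

\item The order of an operator on the Sobolev spaces is the supremum of its orders on the holonomy covers of the leaves. In particular, $P\in\Psi^m$ has zero symbol if and only if it has Sobolev order $m-1$ (Theorem \ref{thm:order}).

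\item Such an operator need not belong to $\Psi^{m-1}$ (Theorem \ref{thm:counter}). This answers the question left open in \cite[Remark 3.12]{AS2}.
\end{itemize}

The elliptic theorem of \cite{AS2} extends that of Vassout \cite{Vassout} for Lie groupoids. Debord \cite{Debord} later proved that holonomy covers are smooth, which identifies the quotient in the order zero extension of \cite{AS2} with $C(S^*\cF)$. Beyond ellipticity, the closest work concerns the Laplacian of a distribution. It is essentially self-adjoint on $L^2(M)$ by Chernoff's theorem \cite{Chernoff,K1,AK1}. Kordyukov \cite{K1} asked whether it is a regular multiplier. This was proved in \cite{K2,AK2} when the distribution generates a regular foliation, and a footnote of \cite{AK2} indicates that this assumption can be lifted. Corollary \ref{cor:laplace} contains the general case. The weighted calculi of \cite{AMY,Mohsen} treat maximally hypoelliptic operators. Our hypotheses involve neither a bracket condition nor the invertibility of a symbol.

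\medskip The difficulty with symbols is that $\cF^*$ is a singular closed subset of a vector bundle, and a function which is non-negative on a closed set need not have a non-negative smooth extension. We therefore work one point of $M$ at a time. Each point gets a Euclidean chart of dimension $\dim\cF_y$. These charts are discontinuous in $y$ but obey uniform estimates, and every representation can be read in them. The charts are a version, for holonomy covers, of Street's quantitative Frobenius theorem \cite{Street}. The passage to representations follows the transference idea of Calder\'on and Coifman--Weiss \cite{CW}. The completeness criteria adapt Friedrichs' mollifiers and Agmon's weighted estimates, which give sharp self-adjointness thresholds for Schr\"odinger operators in \cite{NN}.

\medskip The sections are arranged as follows.
\begin{itemize}
\item In section 1 we express the operators of \cite{AS2} through flows.
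\item In section 2 we build the charts and prove the transference formula.
\item In section 3 we deduce the Fefferman--Phong and G\aa rding inequalities.
\item In section 4 we determine the order of an operator.
\item In section 5 we prove the completeness criteria and their optimality, and apply them to Laplacians.
\end{itemize}

\section{Pseudodifferential operators and flows}

\subsection{The calculus}

The manifold $M$ is compact and carries a fixed positive smooth density, which defines Jacobians and divergences. The foliation $\cF$ is a $C^\infty(M)$-module of vector fields, closed under brackets, with generators $X_1,\dots,X_n$. For $v\in\R^n$ put $X_v=\sum v_kX_k$ and $\varphi_v=\exp X_v$. We use the same subscript notation for other families of $n$ vector fields.

A \emph{relation} is a map $r\in C^\infty(M;\R^n)$ with $\sum r_kX_k=0$. Let $K_y$ be the space of values of relations at $y$. It is the kernel of $\R^n\to\cF_y=\cF/I_y\cF$, where $I_y$ is the ideal of functions vanishing at $y$. Thus $\cF_y^*=K_y^\perp$, and $\cF^*$ is a closed subset of $M\times\R^n$.

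We use the minimal atlas. Let $\cA\subset C^*(M,\cF)$ be the image of the convolution algebra. It is spanned by elements $\theta_U(f)$, where $(U,t,s)$ is a bi-submersion adapted to the atlas and $f$ is a compactly supported smooth half-density on $\ker ds\oplus\ker dt$. Our density on $M$ identifies $f$ with a density on $U$. For $m\in\Z$, let $\Psi^m$ be the space of pseudodifferential multipliers of $\cA$ of order $\le m$. We use the following results of \cite{AS2}, numbered as in the arXiv version.
\begin{itemize}
\item The $\Psi^m$ form a filtered $*$-algebra, and principal symbols multiply (Theorem 3.15). The symbol $\sigma_m(P)$ depends only on $P$, by Remark 3.12 and \cite{Debord}.
\item If $P\in\Psi^m$ is elliptic, there is $Q\in\Psi^{-m}$ with $1-PQ$ and $1-QP$ in $\bigcap_k\Psi^k$ (Theorem 4.2).
\item The elements of $\Psi^0$ are bounded multipliers (Theorem 5.3).
\end{itemize}

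\subsection{Flows as multipliers}

Let $X\in\cF$ and $\varphi=\exp X$. Let $J_X$ and $j$ be the Jacobians of $\varphi$ and $\varphi^{-1}$. Put
$$T_X\,\theta_{(U,t,s)}(f)=\theta_{(U,\varphi^{-1}\circ t,s)}\big((j\circ t)f\big).$$
On $L^2(M)$ this is the operator $u\mapsto u\circ\varphi$.

\begin{lemma}\label{lem:flows}
This formula defines a multiplier of $\cA$, and $J_X^{1/2}T_X$ is unitary. The group $\tau\mapsto T_{\tau X}$ is differentiable on $\cA$. Its generator $\nabla_X$ is $C^\infty(M)$-linear in $X$. For $g\in C^\infty(M)$ and $X'\in\cF$,
\begin{equation}\label{eq:flows}
T_Xg=(g\circ\varphi)T_X,\qquad T_X\nabla_{X'}=\nabla_{\varphi^*X'}T_X,\qquad \nabla_X^*=-\nabla_X-\dv X .
\end{equation}
\end{lemma}

\begin{proof}
With $j^{1/2}$ in place of $j$, the formula preserves all products $u^*u'$, since neither the composed bi-submersion nor the density on it changes. So it defines a unitary multiplier, which is $J_X^{1/2}T_X$.

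By the definition of a bi-submersion, there is a compactly supported section $\hat X$ of $\ker ds$ which is $t$-related to $X$ near the support of $f$. For small $\tau$, the map $\exp(-\tau\hat X)$ is, near this support, an isomorphism from $(U,\exp(-\tau X)\circ t,s)$ to $(U,t,s)$. Hence $T_{\tau X}\theta_U(f)=\theta_U(f_\tau)$ for a smooth family of densities $f_\tau$, and
$$\nabla_X\theta_U(f)=\theta_U\big(\mathcal L_{\hat X}f-(\dv X\circ t)f\big).$$
This is additive in $X$. When $X,\hat X$ are replaced by $gX,(g\circ t)\hat X$, the two terms containing $Xg$ cancel, which proves linearity. The first two identities in \eqref{eq:flows} follow from the definition, and the third by differentiating the unitarity.
\end{proof}

We write $T(v)=T_{X_v}$ and $\nabla_k=\nabla_{X_k}$.

\subsection{The exponential bi-submersion}

For a ball $B\subset\R^n$ centred at $0$, put $W=M\times B$, $t(y,v)=y$ and $s(y,v)=\varphi_v(y)$. A vector field $\sum f_k(y,v)\partial_{v_k}$ acts on smooth maps $B\to C^*(M,\cF)$, the functions $f_k(\cdot,v)$ acting as multipliers on the left.

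\begin{lemma}\label{lem:frames}
For $u\in\cA$, the map $v\mapsto T(v)u$ is smooth. If $B$ is small, there are two frames $(Y_k)$ and $(Z_k)$ of $\ker dt$, smooth up to the boundary and equal to $(\partial_{v_k})$ at $v=0$, such that
\begin{equation}\label{eq:frames}
Y_k\big(T(v)u\big)=T(v)\nabla_ku,\qquad Z_k\big(T(v)u\big)=\nabla_kT(v)u .
\end{equation}
Moreover $ds(Y_k)=X_k\circ s$ and $ds(Z_k)=d\varphi_v(X_k)$.
\end{lemma}

\begin{proof}
Write $[X_i,X_j]=\sum c_{ij}^kX_k$. The fields $\varphi_{\tau v}^*X_j$ solve a linear differential system in $\tau$, with coefficients $\sum_iv_i\,c_{ij}^k\circ\varphi_{\tau v}$. Hence $\varphi_v^*X_j=\sum_kA_{jk}(\cdot,v)X_k$, where $A:M\times\R^n\to GL_n(\R)$ is smooth and $A(\cdot,0)=1$. By \eqref{eq:flows}, $T(v)\nabla_j=\sum_kA_{jk}(\cdot,v)\nabla_kT(v)$. Duhamel's formula gives, on $\cA$,
$$\partial_{v_j}T(v)=\int_0^1T(\tau v)\nabla_jT((1-\tau)v)\,d\tau=\sum_k\bar A_{jk}(\cdot,v)\nabla_kT(v),$$
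with $\bar A(\cdot,v)=\int_0^1A(\cdot,\tau v)\,d\tau$. Each $\nabla_kT(v)$ is a combination of the $T(v)\nabla_j$ with smooth coefficients, so smoothness follows by induction. Choose $B$ such that $\bar A$ is invertible on $M\times\overline B$, and put $Z=\bar A^{-1}\partial_v$ and $Y=AZ$. The same computation for composition operators on $C^\infty(M)$ gives the last assertion.
\end{proof}

The fields $X_k-Z_k$ form a frame of $\ker ds$. So, as in \cite[Proposition 2.10]{AS1}, $W$ is a bi-submersion, with identity bisection $M\times\{0\}$. Let $S^m$ be the space of classical symbols of order $m$ on $M\times\R^n$. Let $\chi\in C_c^\infty(B)$ be equal to $1$ near $0$. For $a\in S^m$ put
\begin{equation}\label{eq:Op}
\Op(a)=(2\pi)^{-n}\iint e^{-i\la w,\xi\ra}\chi(w)\,a(\cdot,\xi)\,T(w)\,dw\,d\xi .
\end{equation}
This is the multiplier which \cite[\S3.3]{AS2} attaches to the corresponding kernel on $W$. Indeed, near $w=0$, the map $(w,p)\mapsto\exp(-\hat X_w)(p)$ is a morphism $W\circ U\to U$ and a submersion transverse to $\{0\}\times U$, and integration along its fibres gives \eqref{eq:Op}. Changing $\chi$ changes $\Op(a)$ by an element of $\cA$.

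Near its identity bisection, any bi-submersion submerses locally onto a minimal one, and so does $W$. Push-forward of pseudodifferential kernels is onto. Therefore \cite[Propositions 1.7 and 3.9, Remark 3.13]{AS2}
$$\Psi^m=\Op(S^m)+\cA .$$
The symbol $\sigma_m(\Op(a))$ is the restriction to $\cF^*$ of the leading part $a_m$ of $a$. Note that $\Op(\xi_k)=-i\nabla_k$.

\subsection{Sobolev spaces}

A \emph{representation} is a non-degenerate representation of $C^*(M,\cF)$ on a separable Hilbert space $\cH$. The calculus acts on the dense subspace $\cD$ spanned by $\cA\cH$. Put $\Delta=\sum\nabla_k^*\nabla_k$ and $N=1+\Delta$.

For $k\ge1$, write $1=QN^k+R$ with $Q\in\Psi^{-2k}$ and $R\in\bigcap_j\Psi^j$. A vector $u$ orthogonal to $N^k\cD$ satisfies $u=Ru$. Since $N^kR$ is bounded, $u$ is in the domain of the closure of $N^k$. As $N^k\ge1$, we get $u=0$. So $N^k$ is essentially self-adjoint on $\cD$.

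Let $H^s$ be the Hilbert scale of $N$, with norms $\|u\|_s=\|N^{s/2}u\|$, and let $H^\infty=\bigcap H^s$. The space $\cD$ is dense in every $H^s$. Writing $P=PQN^k+PR$, we find
\begin{equation}\label{eq:ell}
\|Pu\|\le C\|u\|_{2k}\qquad(P\in\Psi^{2k},\ k\ge0).
\end{equation}

An operator \emph{has order $p$} if it is bounded from $H^s$ to $H^{s-p}$ for all $s\in\R$. Put $\delta(T)=[N,T]$. Let $\cO^p$ be the space of operators $T$ such that $\delta^j(T)$ has order $p+j$ for all $j\ge0$. We recall the expansion of Connes and Moscovici \cite[Theorem B.1]{CM}: for $T\in\cO^p$, $\alpha\in\R$ and $k\ge1$,
\begin{equation}\label{eq:CM}
N^{-\alpha}TN^\alpha-\sum_{j<k}\binom{-\alpha}{j}\delta^j(T)N^{-j}\in\cO^{p-k}.
\end{equation}

\section{Uniform local models}

A family indexed by $y\in M$ is called \emph{uniform} if each of its usual seminorms is bounded independently of $y$. For classical symbols, this refers both to the homogeneous components and to the remainders.

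\subsection{Charts}

For $\rho>0$, let $B_y$ and $B'_y$ be the open balls of radius $4\rho$ in $K_y^\perp$ and $K_y$.

\begin{proposition}\label{prop:charts}
If $\rho$ is small, then for each $y$ there is a diffeomorphism $\Phi_y$ from $B_y\times B'_y$ onto an open set $O_y\subset\frac12B$, with $\Phi_y(x,0)=x$. The maps $\Phi_y$ and $\Phi_y^{-1}$ are uniform. The first component $q_y:O_y\to B_y$ of $\Phi_y^{-1}$ has the following properties.
\begin{enumerate}
\item The bundle $\ker dq_y$ is spanned by the fields $Z_\kappa(y,\cdot)$, $\kappa\in K_y$.
\item We have $s(y,\cdot)=s_y\circ q_y$ with $s_y:B_y\to M$ uniform. The fields $Y_k(y,\cdot)$ project to uniform vector fields $Y_k^y$ on $B_y$.
\item The map $\iota_y(x,\eta)=\big(s_y(x),(\la\eta,Y^y_k(x)\ra)_k\big)$ sends $T^*B_y$ into $\cF^*$. Its second component has norm at least $|\eta|/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
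Let $\cN$ be the Lie algebra of vector fields on $W$ tangent to the fibres of both $s$ and $t$. By Lemma \ref{lem:frames}, $\sum f_kZ_k\in\cN$ if and only if $f(\cdot,v)$ is a relation for every $v$. Likewise, $\sum f_kY_k\in\cN$ if and only if $f(\varphi_v^{-1}(\cdot),v)$ is a relation for every $v$. So the space of values of $\cN$ at $(y,v)$ is
\begin{equation}\label{eq:D}
D_y(v)=\{Z_\kappa(y,v):\kappa\in K_y\}=\{Y_\kappa(y,v):\kappa\in K_{s(y,v)}\}.
\end{equation}
The first description shows that $D_y$ is a subbundle of $TB$. It is spanned by restrictions of elements of $\cN$, so it is involutive. The field $Y_k$ is projectable by both $s$ and $t$, so $[Y_k,\cN]\subset\cN$. Hence $Y_k(y,\cdot)$ preserves $D_y$.

Put $\Phi_y(x,\kappa)=\exp(Z_\kappa(y,\cdot))(x)$. This is the restriction to $K_y^\perp\times K_y$ of a single smooth map of $(y,x,\kappa)$, defined near $M\times\{0\}\times\{0\}$. Its differential at the origin is the isometry $(x,\kappa)\mapsto x+\kappa$. The inverse function theorem therefore applies with uniform bounds.

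The fibre $\Phi_y(\{x\}\times B'_y)$ lies in a leaf of $D_y$ and has the same dimension. This proves a). Part b) follows, since the fibres are connected. By the second description in \eqref{eq:D}, $Y^y_\kappa(x)=0$ for $\kappa\in K_{s_y(x)}$, so $\iota_y$ takes values in $\cF^*$. Finally $\iota_y(0,\eta)=(y,\eta)$, so the lower bound holds once $\rho$ is small.
\end{proof}

These objects depend continuously on the pair $(y,K_y)$. Countably many relations span all the spaces $K_y$, since $C^\infty(M;\R^n)$ is separable and metrizable. So $y\mapsto K_y$ is Borel, and all the integrands below are measurable. If $\cF_y=0$, the chart is a point and the estimates on it are trivial.

\subsection{Model operators}

We choose $\chi$ in \eqref{eq:Op} with support so small that, for all $y$, $|x|\le\rho$ and $w$ in the support, the flow of $Y_w(y,\cdot)$ from $x$ stays in $O_y$ up to time $1$, and
$$|\exp(Y_w^y)x|\le2\rho,\qquad \big|d_w\la\exp(Y^y_w)x,\eta\ra\big|\ge|\eta|/4 .$$
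This is possible by Proposition \ref{prop:charts}. For $P=\Op(a)$, $g\in C^\infty(B_y)$ and $|x|<\rho$, put
$$P_yg(x)=(2\pi)^{-n}\iint e^{-i\la w,\xi\ra}\chi(w)\,a(s_y(x),\xi)\,g\big(\exp(Y_w^y)x\big)\,dw\,d\xi .$$

\begin{lemma}\label{lem:symbol}
If $a\in S^m$, then $P_y=p_y(x,D)$ for a uniform family of classical symbols of order $m$. We have $p_y=a\circ\iota_y+ip'_y+p''_y$, where $p'_y$ and $p''_y$ are uniform of orders $m-1$ and $m-2$, and $p'_y$ is real if $a$ is real.
\end{lemma}

\begin{proof}
Applying $P_y$ to exponentials gives
$$p_y(x,\eta)=a(s_y(x),D_w)(\chi e^{i\phi})\big|_{w=0},\qquad\phi(w)=\la\exp(Y^y_w)x-x,\eta\ra .$$
The phase is uniform and $|d_w\phi|\ge|\eta|/4$. Let $\phi_2$ be $\phi$ minus its linear part in $w$. The standard expansion of a pseudodifferential operator on an oscillating function (\cite[Chapter VIII, \S7]{Taylor}, or the proof of \cite[Theorem 18.1.17]{Hormander}) gives
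\begin{equation}\label{eq:exp}
p_y\sim\sum_\gamma\frac1{\gamma!}\,\big((\partial_\xi^\gamma a)\circ\iota_y\big)\,D_w^\gamma e^{i\phi_2}\big|_{w=0}.
\end{equation}
Each remainder estimate involves finitely many seminorms of $a$ and of the phase, and the above lower bound. So the expansion is uniform. The term of index $\gamma$ has order at most $m-|\gamma|+\lfloor|\gamma|/2\rfloor$, which is $\le m-2$ when $|\gamma|\ge3$. The terms with $|\gamma|=1$ vanish. For $|\gamma|=2$, the last factor is $-i\partial_w^\gamma\phi_2(0)$, which is purely imaginary.
\end{proof}

\subsection{Transference}

Let $\cH$ be a representation. By the spectral theorem for $C(M)$, we may write $\cH=L^2(\Omega,\mu)$, where functions on $M$ act by multiplication through a measurable map $\omega\mapsto y=y(\omega)$. Fix a smooth radial function $\beta$, equal to $1$ for $|x|\le2\rho$ and to $0$ for $|x|\ge3\rho$. For functions on $K_y^\perp$, the norm $\|\cdot\|_s$ is the Euclidean Sobolev norm.

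\begin{proposition}\label{prop:transfer}
There is a uniform family of functions $\psi_y\ge0$, supported in $|x|\le\rho/2$, and each $u\in\cD$ defines functions $u_\omega\in C^\infty(B_y)$ for almost all $\omega$, such that:
\begin{enumerate}
\item $(gu)_\omega=(g\circ s_y)u_\omega$ for $g\in C^\infty(M)$, and $(\nabla_ku)_\omega=Y_k^yu_\omega$; if $P=\Op(a)$, then $(Pu)_\omega=P_yu_\omega$ on $|x|<\rho$;
\item $\la u,u'\ra=\int_\Omega\la\psi_yu_\omega,u'_\omega\ra\,d\mu$;
\item for all $s\in\R$, with constants independent of the representation,
$$\int_\Omega\|\beta u_\omega\|_s^2\,d\mu\le C_s\|u\|_s^2,\qquad\|u\|_s^2\le C_s\int_\Omega\|\psi_yu_\omega\|_s^2\,d\mu .$$
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\tilde u(v)=T(v)u$ is smooth with values in $L^2(\Omega)$. By Fubini's theorem and the Sobolev embedding, it is given by functions $\tilde u_\omega\in C^\infty(B)$, and its derivatives may be computed for each $\omega$ outside a null set. If $r$ is a relation, Lemmas \ref{lem:flows} and \ref{lem:frames} give
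$$\sum r_kZ_k\tilde u=\sum r_k\nabla_k\tilde u=0 .$$
Countably many relations span all the $K_y$. So, for almost every $\omega$, the function $\tilde u_\omega$ is killed by $Z_\kappa(y,\cdot)$ for all $\kappa\in K_y$. By Proposition \ref{prop:charts}, $\tilde u_\omega=u_\omega\circ q_y$ on $O_y$. This defines $u_\omega$.

a) The first two formulas follow from \eqref{eq:flows} and \eqref{eq:frames}. The map $F(v,w)=T(v)T(w)u$ is also smooth, by the proof of Lemma \ref{lem:frames}. It satisfies the transport equation $\partial_\tau F(v,\tau w)=Y_wF(v,\tau w)$, where $Y_w$ acts in the variable $v$. Hence $F_\omega(x,w)=u_\omega(\exp(Y^y_w)x)$ for $x\in B_y$ with $|x|<\rho$ and $w$ in the support of $\chi$. Applying $T(v)$ to \eqref{eq:Op} gives the third formula.

b) Take $\psi\in C_c^\infty(B)$, non-negative and of integral $1$, with support in all the sets $q_y^{-1}\{|x|\le\rho/2\}\cap\Phi_y(B_y\times\frac12B'_y)$. Since $J_{X_v}^{1/2}T(v)$ is unitary,
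$$\la u,u'\ra=\int_B\psi(v)\,\la J_{X_v}\tilde u(v),\tilde u'(v)\ra\,dv .$$
Let $\psi_y\,dx$ be the push-forward of $\psi(v)J_{X_v}(y)\,dv$ by $q_y$, and apply Fubini's theorem.

c) Let $\psi'\in C_c^\infty(B)$ be equal to $1$ on $\frac12B$. We claim that $u\mapsto\psi'\tilde u$ is bounded from $H^s$ to $H^s(\R^n;\cH)$. By interpolation, it suffices to treat $s=\pm2k$.

For $s=2k$, the derivatives of $\tilde u$ of order $\le2k$ are combinations, with bounded coefficients, of the $T(v)\nabla_{k_1}\cdots\nabla_{k_j}u$ with $j\le2k$. So \eqref{eq:ell} applies. For $s=-2k$, take $u=N^ku'$ with $u'\in\cD$; such vectors are dense in every $H^s$. By \eqref{eq:frames}, $\tilde u$ is obtained from $\tilde u'$ by a differential operator of order $2k$ in $v$, with coefficients smooth on $W$. So $\|\psi'\tilde u\|_{-2k}\le C\|u'\|=C\|u\|_{-2k}$. This proves the claim.

Now let $\beta'$ be a radial bump function of integral $1$ on $B'_y$. Then
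$$\beta(x)u_\omega(x)=\int\beta(x)\beta'(\kappa)\,(\psi'\tilde u_\omega)(\Phi_y(x,\kappa))\,d\kappa .$$
Composition with $\Phi_y$, multiplication by a cut-off function and integration in $\kappa$ over a compact set are uniformly bounded on all Sobolev spaces. This gives the first inequality. The second follows by duality from b) and the first inequality for $-s$.
\end{proof}

\begin{corollary}\label{cor:order}
In every representation, $\Psi^m\subset\cO^m$. More generally, if $P=\Op(a)$ and the $p_y$ are uniform symbols of order $k$, then $P\in\cO^k$.
\end{corollary}

\begin{proof}
Elements of $\cA$ have every order, since $N^j\cA N^j\subset\cA$. By a), $N$ corresponds to a uniform family $N_y$ of scalar differential operators of order $2$. Put $\delta_y=[N_y,\cdot]$. Then
$$\la\delta^j(P)u,u'\ra=\int_\Omega\la\psi_y\,\delta_y^j(P_y)\beta u_\omega,\beta u'_\omega\ra\,d\mu .$$
The operators $\psi_y\delta_y^j(P_y)$ are uniform of order $k+j$. By c), the integral is at most $C\|u\|_s\|u'\|_{k+j-s}$ in absolute value.
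\end{proof}

\section{Lower bounds}

We use the inequality of Fefferman and Phong \cite{FP} in the following form (see \cite[\S2.5.3]{Lerner}). If $b\ge0$ stays in a bounded subset of $S^m_{1,0}(\R^d\times\R^d)$, then
\begin{equation}\label{eq:FP}
\re\la b(x,D)g,g\ra\ge-C\|g\|^2_{(m-2)/2}
\end{equation}
with a fixed constant $C$.

\begin{theorem}[Lower bounds]\label{thm:FP}
The following hold for $u\in\cD$, with constants independent of the representation.
\begin{enumerate}
\item If $a\in S^m$ is real and $a\ge0$ on $\cF^*$, then $\re\la\Op(a)u,u\ra\ge-C\|u\|^2_{(m-2)/2}$.
\item If $P\in\Psi^m$ and $\re\sigma_m(P)\ge0$, then $\re\la Pu,u\ra\ge c\|u\|_{m/2}^2-C\|u\|^2_{(m-1)/2}$ with $c\ge0$. If $\re\sigma_m(P)>0$, one can take $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) By Proposition \ref{prop:transfer},
$$\re\la\Op(a)u,u\ra=\int_\Omega\re\la(\psi_yp_y)(x,D)\beta u_\omega,\beta u_\omega\ra\,d\mu .$$
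Decompose $p_y$ as in Lemma \ref{lem:symbol}. Since $\iota_y$ takes values in $\cF^*$, the symbols $\psi_y\,(a\circ\iota_y)$ are non-negative, and \eqref{eq:FP} applies to them uniformly. Since $\psi_yp'_y$ is real of order $m-1$, the real part of $i(\psi_yp'_y)(x,D)$ has order $m-2$. So does the last term. The integrand is thus at least $-C\|\beta u_\omega\|^2_{(m-2)/2}$, and we conclude by Proposition \ref{prop:transfer}\,c).

b) We may assume $P=\Op(a)$. Up to order $m-1$, the real part of $\psi_yP_y$ has symbol $\psi_y\re a_m\circ\iota_y$. This is at least $c'\psi_y^2|\eta|^m$ for some $c'\ge0$ independent of $y$. In the strict case we can take $c'>0$, because the unit sphere of $\cF^*$ is compact. Applying \eqref{eq:FP} to the difference, cut off near $\eta=0$, we get
$$\re\la\psi_yP_y\beta u_\omega,\beta u_\omega\ra\ge c'\|\psi_yu_\omega\|^2_{m/2}-C\|\beta u_\omega\|^2_{(m-1)/2}.$$
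Integrate, and use both inequalities of Proposition \ref{prop:transfer}\,c).
\end{proof}

\begin{remark}
On $L^2(M)$ a weaker hypothesis suffices. Replace $K_y$ by $\{v:X_v(y)=0\}$. By Lemma \ref{lem:frames}, both spaces in \eqref{eq:D} then equal the kernel of $d_vs$. For smooth $u$, the function $\tilde u_y=u\circ s(y,\cdot)$ is constant along this kernel. So section 2 goes through, and a) holds on $L^2(M)$ as soon as $a\ge0$ on the image of $T^*M\to\cF^*$. The closure of this image is the Helffer--Nourrigat cone of $\cF$ (see \cite{AMY,Louis}).
\end{remark}

\section{The order of an operator}

\subsection{Leafwise order and Sobolev order}

By Debord's theorem \cite{Debord} (see also \cite{AZ}), each source fibre $G_y$ of the holonomy groupoid is a manifold of dimension $\dim\cF_y$, and the source fibres of bi-submersions map to it by submersions. The lifts $\hat X$ descend to complete vector fields on $G_y$, still written $\hat X$, which span its tangent bundle.

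In the regular representation $L^2(G_y)$, the operator $T_X$ is composition with $\exp\hat X$, followed by multiplication by a positive smooth function. By \eqref{eq:Op}, each $P\in\Psi^m$ acts on $G_y$ as a classical pseudodifferential operator, with principal symbol given by $\sigma_m(P)$. Note that $C_c^\infty(G_y)\subset H^\infty$.

\begin{theorem}\label{thm:order}
Let $P\in\Psi^m$ and $k\in\Z$. The following are equivalent:
\begin{enumerate}
\item on each $G_y$, the pseudodifferential operator $P$ has order $\le k$;
\item in every representation, $P$ is bounded from $H^s$ to $H^{s-k}$ for all $s$.
\end{enumerate}
In particular, $\sigma_m(P)=0$ on $\cF^*$ if and only if b) holds with $k=m-1$.
\end{theorem}

No uniformity in $y$ is assumed in a).

\begin{proof}
Assume a). We may take $P=\Op(a)$. Fix $y$ and put $e(v)=\exp(\hat X_v)1_y$. For $u\in C_c^\infty(G_y)$, we have $(T(v)u)(1_y)=c(v)u(e(v))$, with $c$ smooth and positive. The proof of Proposition \ref{prop:transfer}\,a) applies at the point $\omega=1_y$, since everything is continuous in $\omega$.

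As $u$ is arbitrary, $c$ and $e$ factor through $q_y$, and the induced map $e_y:B_y\to G_y$ relates $Y_k^y$ to $\hat X_k$. So $e_y$ is a submersion between manifolds of the same dimension, hence a local diffeomorphism. The map $u\mapsto c\cdot(u\circ e_y)$ intertwines $P$ and $P_y$. By pseudolocality, $P_y$ has order $\le k$, so the homogeneous components of $p_y$ of degree $>k$ vanish. The remainder estimates in Lemma \ref{lem:symbol} are uniform. Hence the $p_y$ are uniform symbols of order $k$, and Corollary \ref{cor:order} gives b).

Assume b), and choose $j\ge0$ with $2j+k\ge0$. For $u\in C_c^\infty(G_y)$,
$$\|N^jPu\|^2\le C\la N^{2j+k}u,u\ra .$$
When $u$ is supported in a fixed compact set, the right side is dominated by the square of the usual Sobolev norm of order $2j+k$. So the classical operator $N^jP$ has order $\le2j+k$. Since $N$ is elliptic on $G_y$, this gives a).
\end{proof}

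\subsection{The symbol sequence is not exact}

The conclusion b) cannot be strengthened to $P\in\Psi^k$.

\begin{theorem}\label{thm:counter}
Let $M=(\R/2\pi\Z)^3$, with coordinates $(x,z_1,z_2)$, and let $\cF$ be generated by $X_j=\sin^2z_j\,\partial_x$, $j=1,2$. For every $m$ there is $P\in\Psi^m\setminus\Psi^{m-1}$ with $\sigma_m(P)=0$. One can even take $P$ to be smoothing on every $G_y$.
\end{theorem}

\begin{proof}
Let $a_0(\xi)$ be a classical symbol of order $m$ on $\R^2$, with non-zero leading part, which vanishes where $\xi_1\xi_2\ge0$. Put $a=\sin z_1\,a_0(\xi)$ and $P=\Op(a)$. Where $\sin z_1\ne0$, the relation $(\sin^2z_2,-\sin^2z_1)$ shows that $\cF^*_y\subset\R(\sin^2z_1,\sin^2z_2)$. So $a=0$ on $\cF^*$. The generators commute, so $Y_k=Z_k=\partial_{v_k}$, and $\phi_2=0$ in \eqref{eq:exp}. Hence $p_y$ has order $-\infty$, and $P$ is smoothing on every $G_y$ by Corollary \ref{cor:order} and Theorem \ref{thm:order}.

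Suppose $P\in\Psi^{m-1}$. The action groupoid $M\rtimes\R^2$ is an atlas equivalent to the minimal one. So $P=\int k(\cdot,w)T(w)\,dw$, for a compactly supported pseudodifferential kernel $k$ of order $m-1$ on $M\times\R^2$. Put $b(y,\xi)=\int k(y,w)e^{i\la w,\xi\ra}dw$. This is a symbol of order $m-1$, and it is entire in $\xi$, as are its derivatives in $y$. The same transform of the kernel defining $\Op(a)$ is $\sin z_1\,\tilde a_0(\xi)$, where $\tilde a_0$ is entire and $\tilde a_0-a_0$ is a Schwartz function.

Apply both expressions of $P$ to $e^{ijx}\in L^2(M)$. We find
$$\sin z_1\,\tilde a_0(\xi)=b(0,z_1,z_2,\xi)\qquad\text{when }\xi=j(\sin^2z_1,\sin^2z_2),\ j\in\Z .$$
Fix $\xi$ with $\xi_1,\xi_2>0$, and take $z_i=\arcsin\sqrt{\xi_i/j}$ for large $j$. Subtract the identities at $(z_1,z_2)$ and $(-z_1,z_2)$, divide by $2z_1$, and let $j\to\infty$. This gives $\tilde a_0(\xi)=\partial_{z_1}b(0,0,0,\xi)$. By analyticity, the equality holds on all of $\R^2$. The right side has order $m-1$ and the left side does not, a contradiction.
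\end{proof}

\begin{remark}
We do not know whether every $P\in\Psi^m$ with zero symbol is the sum of an element of $\Psi^{m-1}$ and an operator which is smoothing on every $G_y$.
\end{remark}

\section{Non-elliptic operators of positive order}

\subsection{Complete operators and regular multipliers}

By Corollary \ref{cor:order}, the calculus acts on $\bigcup_sH^s$. The adjoint of $P^*|_\cD$ is the restriction of $P$ to $\{u\in\cH:Pu\in\cH\}$.

\begin{definition}
An operator $P\in\Psi^m$ is \emph{complete} in $\cH$ if this adjoint is the closure of $P|_\cD$. For $P=P^*$, this means that $P$ is essentially self-adjoint on $\cD$.
\end{definition}

The next lemma is a case of the local-global principle of Pierrot \cite{Pierrot} and Kaad--Lesch \cite{KL}.

\begin{lemma}\label{lem:lg}
Let $A$ be a quotient of $C^*(M,\cF)$, for instance the full or the reduced algebra. If $P$ is complete in every representation of $A$, then $\overline P$ is a regular multiplier of $A$, with adjoint $\overline{P^*}$.
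\end{lemma}

\begin{proof}
The operator $L=\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$ is essentially self-adjoint in every representation of $M_2(A)$. The closure of $(L\pm i)M_2(\cA)$ in $M_2(A)$ is a right ideal. If it were proper, some state would vanish on it \cite[Theorem 2.9.5]{Dixmier}. The cyclic vector of this state would be orthogonal to the range of $L\pm i$, which is impossible. So $\overline L\pm i$ is onto $A\oplus A$. Hence $\overline L$ is self-adjoint and regular \cite[Chapter 9]{Lance}, which is the assertion.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
An operator $P\in\Psi^m$ is complete in $\cH$ in each of the following cases, the inequalities being required for $u\in\cD$.
\begin{enumerate}
\item $m\ge1$, and for every $\varepsilon>0$ there is $C$ with $\|u\|_{m-1}\le\varepsilon\|Pu\|+C\|u\|$.
\item $m\ge2$, $P=P^*$, and there are $c>0$ and $C$ with
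\begin{equation}\label{eq:main}
\la Pu,u\ra+\frac{(m-2)^2}{32}\la\delta^2(P)N^{-1}u,N^{-1}u\ra\ge c\|u\|^2_{(m-2)/2}-C\|u\|^2 .
\end{equation}
\item $m=2$, $P-P^*\in\Psi^1$ and $\re\la Pu,u\ra\ge-C\|u\|^2$. If moreover $P=P^*$, every real polynomial in $P$ is complete.
\end{enumerate}
If one of these conditions holds in each representation of a quotient $A$ of $C^*(M,\cF)$, then $\overline P$ is a regular multiplier of $A$, with adjoint $\overline{P^*}$.
\end{theorem}

For $m=1$, condition a) always holds. An elliptic operator satisfies $\|u\|_m\le C(\|Pu\|+\|u\|)$, hence a) by interpolation. So a) contains \cite[Theorem 6.1]{AS2}.

For $0<\tau\le1$, put $E=(1+\tau N)^{-1}$ and $I_\tau=1-E=\tau NE$. Both are contractions of every $H^s$, and $I_\tau\to0$ strongly as $\tau\to0$. The operator $\tau E=I_\tau N^{-1}$ has order $-2$, uniformly in $\tau$. Since $ETE^{-1}=T-\tau E\delta(T)$, we have
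\begin{equation}\label{eq:conj}
E^kTE^{-k}=T+\sum_{j=1}^k\binom kj(-\tau E)^j\delta^j(T).
\end{equation}
For $T\in\cO^m$, the $j$-th term has order $m-j$, uniformly in $\tau$. We fix $k$ with $2k\ge m$. Parts b) and c) rest on the following lemma.

\begin{lemma}\label{lem:agmon}
Let $P\in\Psi^m$ with $l=m-2\ge0$ and $P-P^*\in\Psi^{m-1}$. For $\alpha\in\R$ put $P_\alpha=N^{-\alpha}PN^\alpha$. If $\re\la P_\alpha w,w\ra\ge-C\|w\|^2$ on $H^\infty$, then $P+z$ is injective on $H^{l/2-2\alpha}$ whenever $\re z>C$.
\end{lemma}

\begin{proof}
Put $S=\frac12(P+P^*)$. By \eqref{eq:CM}, $P_\alpha=S+S'$ with $S'\in\cO^{m-1}$. Apply \eqref{eq:conj} to $P_\alpha$. The terms with $j\ge2$, and the term $\tau E\delta(S')$, have the form $I_\tau R_\tau$, with $R_\tau$ uniformly of order $l$. Since $\delta(S)$ is skew-symmetric, the real part of the remaining term $\tau E\delta(S)$ is
$$\tfrac12\tau[E,\delta(S)]=-\tfrac12\tau^2E\delta^2(S)E,$$
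which has the same form. Hence, for $w\in H^m$,
$$\big|\re\la(E^kP_\alpha E^{-k}-P_\alpha)w,w\ra\big|\le C'\|w\|_{l/2}\|I_\tau w\|_{l/2}.$$

Let $u\in H^{l/2-2\alpha}$ satisfy $(P+z)u=0$. Put $w=N^{-\alpha}u\in H^{l/2}$ and $w_\tau=E^kw\in H^m$. Then $(E^kP_\alpha E^{-k}+z)w_\tau=0$. The hypothesis extends to $H^m$ by density, so
$$(\re z-C)\|w_\tau\|^2\le C'\|w\|_{l/2}\|I_\tau w\|_{l/2}.$$
Letting $\tau\to0$ gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
The hypotheses extend by density to $H^m$, which is contained in the domain of the closure of $P|_\cD$.

a) Let $u$ and $Pu$ be in $\cH$, and put $u_\tau=E^ku\in H^m$. By \eqref{eq:conj}, $E^kPu-Pu_\tau$ has norm at most $C_1\|u_\tau\|_{m-1}$. The hypothesis with $\varepsilon=1/(2C_1)$ gives
$$\|Pu_\tau\|\le\|Pu\|+\tfrac12\|Pu_\tau\|+C_2\|u\| .$$
So $Pu_\tau$ is bounded, while $u_\tau\to u$. The graph of the closure is weakly closed, so $u$ belongs to its domain.

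b) For a symmetric $P$, formula \eqref{eq:CM} gives
$$P_\alpha=P-\alpha\,\delta(P)N^{-1}+\tfrac{\alpha(\alpha+1)}2\,N^{-1}\delta^2(P)N^{-1}\pmod{\cO^{m-3}} .$$
The real part of $\delta(P)N^{-1}$ is $\frac12[\delta(P),N^{-1}]=\frac12N^{-1}\delta^2(P)N^{-1}$. Therefore
\begin{equation}\label{eq:re}
\re P_\alpha=P+\tfrac{\alpha^2}2\,N^{-1}\delta^2(P)N^{-1}\pmod{\cO^{m-3}} .
\end{equation}
Take $\alpha=l/4$, so that $\alpha^2/2=l^2/32$. The remainder contributes at most $C\|w\|^2_{(l-1)/2}\le c\|w\|^2_{l/2}+C'\|w\|^2$. By \eqref{eq:main}, $\re P_\alpha$ is bounded below. By Lemma \ref{lem:agmon}, $P+z$ is injective on $H^0=\cH$ for some $z$ in each of the half-planes $\pm\im z>0$. So both deficiency indices vanish.

c) Apply \eqref{eq:re} to $\frac12(P+P^*)$, and \eqref{eq:CM} to $P-P^*\in\cO^1$. We see that $\re P_\alpha-\re P$ is bounded for every $\alpha$. By Lemma \ref{lem:agmon}, for each $s$, the operators $P+z$ and $P^*+z$ are injective on $H^s$ when $z$ is real and large.

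Take $s=0$. The closure of $(P+z)|_\cD$ is bounded below and has dense range, so it is onto. Its maximal extension is injective, so the two coincide.

Let now $P=P^*$ and $j\ge1$. Take $z$ so large that $P+z\ge1$ and $P+z$ is injective on $H^{-2j}$. Then $(P+z)^j$ is injective on $\cH$, and it is $\ge1$ on $\cD$. So it is essentially self-adjoint, and $\cD$ is a core for $(\overline P+z)^j$. Every polynomial of degree $j$ in $\overline P$ has an equivalent graph norm, so $\cD$ is a core for it too.

The last assertion is Lemma \ref{lem:lg}.
\end{proof}

Theorem \ref{thm:FP} turns this into a condition on symbols.

\begin{corollary}
Let $a\in S^m$ be real. Assume that $m=2$ and $a\ge0$ on $\cF^*$, or that $m\ge3$ and $a\ge c|\xi|^{m-1}-C$ on $\cF^*$ with $c>0$. Then the closure of $P=\frac12(\Op(a)+\Op(a)^*)$ is a regular self-adjoint multiplier of $C^*(M,\cF)$, and it is bounded below.
\end{corollary}

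\begin{proof}
For $m=2$, combine Theorems \ref{thm:FP}\,a) and \ref{thm:complete}\,c). For $m\ge3$, put $a'=(1+|\xi|^2)^{(m-1)/2}$. Apply Theorem \ref{thm:FP}\,a) to $a-\frac c2a'+C'$, and Theorem \ref{thm:FP}\,b) to $\Op(a')$. This gives $\la Pu,u\ra\ge c'\|u\|^2_{(m-1)/2}-C''\|u\|^2$ with $c'>0$. Since $N^{-1}\delta^2(P)N^{-1}$ has order $m-2$, inequality \eqref{eq:main} follows.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:optimal}
Let $\cF\ne0$.
\begin{enumerate}
\item Some symmetric differential operator $P\in\Psi^2$ is not complete in $L^2(M)$.
\item Let $m\ge3$ and $c_0<(m-2)^2/32$. There is a symmetric $P\in\Psi^m$, bounded below in every representation, which satisfies \eqref{eq:main} in $L^2(M)$ with $c_0$ in place of $(m-2)^2/32$, and is not complete there.
\end{enumerate}
In both cases, $\overline P$ is not a regular self-adjoint multiplier of $C^*(M,\cF)$.
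\end{theorem}

\begin{proof}
Near a leaf of maximal dimension $d\ge1$ there are coordinates $(x,z)$, centred at the origin, in which $\cF$ is generated by $\partial_{x_1},\dots,\partial_{x_d}$. Changing $x_1$, we may assume that the density is $dx\,dz$. Compactly supported families, parametrized by $z$, of classical operators in $x$ belong to the calculus. A regular self-adjoint multiplier is self-adjoint in every representation. So in each case it suffices to find $u\in L^2(M)$ with $Pu\in L^2(M)$ and $\im\la Pu,u\ra\ne0$.

a) We use a Legendre type operator, as in \cite{CL}. Let $\zeta=\zeta_1\zeta_2$ be a real cut-off function, where $\zeta_1(x_1)=1$ near $0$ and $\zeta_2\neq0$ depends on the other variables. Put $P=\zeta\partial_{x_1}x_1\partial_{x_1}\zeta$. Let $u\in L^2(M)$ be equal to $1_{\{x_1>0\}}+i\log|x_1|$ near the support of $\zeta$.

For $f=\zeta_1\cdot(1_{\{x_1>0\}}+i\log|x_1|)$, the function $x_1f'$ is smooth and equal to $i$ near $0$. So $Pu$ is smooth. Integration by parts on $|x_1|>\varepsilon$ gives $\im\int(x_1f')'\bar f=-1$. Hence $\im\la Pu,u\ra=-\|\zeta_2\|^2$.

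b) Put $l=m-2$, and choose $0<\gamma<l/2$ with $\gamma^2>8c_0$. Let $\lambda(\xi)\ge1$ be smooth on $\R^d$ and equal to $|\xi|$ for large $\xi$. Put
$$F=x\cdot\partial_x+\tfrac{d-l}2,\qquad L=F^*\lambda(D)^lF+\gamma^2\lambda(D)^l .$$
Under the Fourier transform, $F$ becomes $-\xi\cdot\partial_\xi-\frac{d+l}2$ and $F^*$ becomes $\xi\cdot\partial_\xi+\frac{d-l}2$. Let $\hat f$ be smooth and equal to $|\xi|^{-(d+l)/2}(|\xi|^\gamma+i|\xi|^{-\gamma})$ for large $\xi$. Then $f\in L^2(\R^d)$, because $\gamma<l/2$, and $\widehat{Lf}$ has compact support. Green's formula on a large ball gives
$$\im\int\widehat{Lf}\;\overline{\hat f}=\im\ R\int_{|\xi|=R}\lambda^l\,\widehat{Ff}\;\overline{\hat f}=2\gamma\,|S^{d-1}|\ne0 .$$
Let $\zeta(x)$ and $h(z)$ be real cut-off functions, equal to $1$ near $0$. Since $\hat f$ is a symbol, $(1-\zeta)f$ is a Schwartz function. So $L\zeta f$ is a Schwartz function, and $\im\la L\zeta f,\zeta f\ra=\im\la Lf,f\ra\ne0$.

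Let $\Lambda\in\Psi^l$ be symmetric with positive principal symbol. For a real $\vartheta\in C^\infty(M)$ and $b>0$, to be chosen, put $P=P_0+P_1$ with
$$P_0=h^2\,\zeta F^*\lambda(D)^lF\zeta,\qquad P_1=\gamma^2h^2\,\zeta\lambda(D)^l\zeta+b\,\vartheta\Lambda\vartheta .$$
The operator $P_0$ is non-negative in every representation. Indeed, by truncating $\lambda$, it is the limit on $\cD$ of positive elements of the $C^*$-algebra of the chart, which consists of families of compact operators.

Let $Q$ be a parametrix of $N$, and let $\nu(x,z,\xi)$ be the principal symbol of $N$ in the chart. The operator $\delta^2(P_0)$ belongs to $\Psi^{m+2}$, and its symbol is $-\{\nu,\{\nu,\sigma_m(P_0)\}\}$. Near the origin, $\sigma_m(P_0)=|\xi|^l(x\cdot\xi)^2$. At $x=0$ we have $\{\nu,x\cdot\xi\}=2\nu$. So $Q\delta^2(P_0)Q\in\Psi^l$ has symbol $-8|\xi|^l$ at the origin. Since $\gamma^2>8c_0$, the operator
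$$\gamma^2h^2\,\zeta\lambda(D)^l\zeta+c_0\,Q\delta^2(P_0)Q$$
has positive symbol over a neighbourhood $V$ of the origin, on which we may assume $h\zeta=1$. Choose $\vartheta$ equal to $0$ near the origin and to $1$ outside $V$. For large $b$, both $P_1$ and $P_2=P_1+c_0\,Q\delta^2(P_0)Q$ have positive symbols of order $l$ on $\cF^*$.

By Theorem \ref{thm:FP}\,b), $P_1$ is bounded below in every representation, and hence so is $P$. On $L^2(M)$, the operator $P+c_0N^{-1}\delta^2(P)N^{-1}$ differs from $P_0+P_2$ by an operator of order $l-1$. Theorem \ref{thm:FP}\,b), applied to $P_2$, gives \eqref{eq:main} with the constant $c_0$.

Finally, take $u=\zeta'(x)f(x)h'(z)$, where $\zeta'$ is a cut-off function equal to $1$ on the support of $\zeta$, and $h'\ne0$ is supported very close to $0$. Then $\vartheta u$ is smooth, so $\vartheta\Lambda\vartheta u\in L^2(M)$ and $\la\vartheta\Lambda\vartheta u,u\ra$ is real. Hence $Pu\in L^2(M)$ and $\im\la Pu,u\ra=\|h'\|^2\im\la L\zeta f,\zeta f\ra\ne0$.
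\end{proof}

\begin{remark}
Theorem \ref{thm:optimal} shows that the orders and the constant in Theorem \ref{thm:complete} cannot be improved. The conditions remain sufficient ones: we do not characterize the complete operators. See \cite{CL} for this problem on a closed manifold.
\end{remark}

\subsection{Application: Laplacian of a distribution}

The horizontal Laplacian of a smooth distribution contained in $\cF$ is locally a sum of squares \cite{AK2}. Applying a quadratic partition of unity to its Dirichlet form, one writes it globally as the operator $\Delta_V$ below.

\begin{corollary}\label{cor:laplace}
Let $V_0,\dots,V_p$ be arbitrary elements of $\cF$, and put $\Delta_V=\sum_{j=1}^p\nabla_{V_j}^*\nabla_{V_j}$. The closures of $\Delta_V$ and of all its powers are positive self-adjoint regular multipliers of $C^*(M,\cF)$ and of its quotients. The closure of $\Delta_V+\nabla_{V_0}$ is regular as well.
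\end{corollary}

\begin{proof}
We have $\Delta_V\ge0$ in every representation, and $\re\nabla_{V_0}=-\frac12\dv V_0$ is bounded. Apply Theorem \ref{thm:complete}\,c) and Lemma \ref{lem:lg}.
\end{proof}

\end{document}
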